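\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\da}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\we}{\wedge}
\newcommand{\ve}{\vee}
\newcommand{\bwe}{\bigwedge}
\newcommand{\bve}{\bigvee}
\newcommand{\bca}{\bigcap}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Se}{\mathsf{S}_{\mathcal{E}}}
\newcommand{\Sd}{\mathsf{S}_{D}}
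\newcommand{\Fi}{\mathsf{Filt}}
\newcommand{\fe}{\mathsf{Filt}_{\mathcal{E}}}
\newcommand{\fse}{\mathsf{Filt}_{\mathcal{SE}}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sz}{\operatorname{sz}}
\newcommand{\spr}{\operatorname{sp}}

\title{Raney extensions of frames: uniqueness and cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suarez proved that a subfit frame has a unique Raney extension exactly when it is scattered. We prove this for all frames, and then determine, in ZFC, the possible numbers of Raney extensions of a frame. They are the finite powers of two and the infinite cardinals $\kappa$ with $\kappa^{\aleph_0}=\kappa$, and each is attained by the frame of opens of a $T_1$ space. The restriction comes from an extension of Pierce's theorem on complete Boolean algebras to strictly zero-dimensional biframes, which also determines the possible numbers of sublocales of a frame.

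The spectra of the Raney extensions over $L$ are known to be the sets between $\pt_D(L)$ and $\pt(L)$. We characterize those which are the spectrum of only one extension. We also answer two questions of Suarez on exact sublocales: we show that all sublocales of a frame are exact if and only if it is scattered, and we characterize the frames whose D-sublocales are all exact.
\end{abstract}

\tableofcontents

\section{Introduction}

A Raney extension of a frame $L$ is a coframe $C\supseteq L$ which stands to $L$ as the saturated sets of a space stand to its open sets. Suarez \cite{suarez24top,suarez25} introduced these structures as pointfree $T_0$ spaces. She showed that the spectra of the Raney extensions over $L$ are the sets $Y$ with
\[
\pt_D(L)\se Y\se \pt(L).
\]
She also showed, using the work of Ball, Picado and Pultr \cite{ball16}, that a \emph{subfit} frame has a unique Raney extension if and only if it is scattered. Raney extensions have since been compared with McKinsey--Tarski algebras \cite{brsw25} and with strictly zero-dimensional biframes \cite{suarez25zero}, and the extreme objects over a fixed frame are studied for all three settings in \cite{prezado26}. This paper concerns the whole lattice $\Ran(L)$ of Raney extensions over an arbitrary frame $L$.

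\medskip

Our main result describes the size of this lattice.
\begin{itemize}
\item A frame has exactly one Raney extension if and only if it is scattered. No separation axiom is needed (Theorem \ref{t:scattered}).
\item A cardinal $\kappa$ is the number of Raney extensions of some frame if and only if $\kappa=2^n$ with $n<\omega$, or $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$ (Theorem \ref{t:main}).
\end{itemize}
We also sharpen the theorem on spectra, by determining for which $Y$ there is just one Raney extension with spectrum $Y$ (Theorem \ref{t:fibre}). This identifies the frames whose Raney extensions are classified by their spectra, and, for each $n$, those with exactly $2^n$ Raney extensions.

\medskip

The exact sublocales, the D-sublocales of \cite{arrieta21}, and all sublocales form a chain $\Se(L)\se\Sd(L)\se\Ss(L)$. In \cite{suarez24top}, and again in \cite{suarez25}, it is asked for which frames $\Se(L)=\Ss(L)$, and for which $\Se(L)=\Sd(L)$. Theorems \ref{t:scattered} and \ref{t:exactD} answer these questions. The tool for these results, as for those on uniqueness, is a class of sublocales which we call \emph{defects}. They measure how far exact meets are from being strongly exact.

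\medskip

The hardest step is to show that an infinite $\Ran(L)$ has a cardinality $\kappa$ with $\kappa^{\aleph_0}=\kappa$. Pierce \cite{pierce58} proved this equation for complete Boolean algebras. The corresponding question for lattices of open sets is a classical one in set-theoretic topology (see \cite{juhasz77}), and Shelah \cite{shelah86} proved the equation for the lattice of ideals of a Boolean algebra. We prove it for the total part of any strictly zero-dimensional biframe (Theorem \ref{t:pierce}), and so for every interval in a coframe of sublocales. The reduction to a locally small frame, and the coding of elements by maximal disjoint families, follow Shelah's argument. Our frames need not be compact or have any points. What we use in place of these properties is the subframe of closed sublocales, in Steps 1--3 of Proposition \ref{p:bound}.

\section{Background}

\subsection{Sublocales}

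We refer to \cite{picado12} for the facts in this subsection. The sublocales of a frame $L$ form a coframe $\Ss(L)$, whose meets are intersections and whose bottom is the \emph{trivial} sublocale $\OO=\{1\}$. Two sublocales are \emph{disjoint} if they meet in $\OO$. The frame $L$ is \emph{scattered} if $\Ss(L)$ is Boolean \cite{plewe00}.

The closed sublocale $\cl(a)=\up a$ and the open sublocale $\op(a)=\{y:a\to y=y\}$ are complements. The map $\cl$ embeds $L$ as a subframe of $\Ss(L)^{op}$, and the sublocales $\op(a)\ve\cl(b)$ generate $\Ss(L)$ under intersections. Their complements $\cl(a)\cap\op(b)$ are called \emph{locally closed}, and
\[
\cl(a)\cap\op(b)\se\op(x)\iff b\leq a\ve x .
\]
Intersections of open sublocales are called \emph{fitted}. The sublocales of a sublocale $S$ are those of $L$ contained in $S$, and the open and closed ones are the traces on $S$ of those of $L$. The primes of $S$ are the primes of $L$ lying in $S$.

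The least sublocale containing $a$ is $\bl(a)=\{x\to a:x\in L\}$, and the sublocales of this form are exactly the Boolean ones. Every sublocale of a Boolean frame is both open and closed in it. For a prime $p$ we have $\bl(p)=\{p,1\}$, and $p\in\op(x)$ if and only if $x\nleq p$.

We write $\pt(L)$ for the set of primes, and call $L$ \emph{spatial} if each element is a meet of primes. A prime is \emph{covered} if it is not the meet of the elements strictly above it, and $\pt_D(L)$ is the set of covered primes. Every coatom is a covered prime. A sublocale $S$ is a \emph{D-sublocale} if $\pt_D(S)\se\pt_D(L)$, and $\Sd(L)$ is the collection of these. When we speak of a coatom or a covered prime \emph{of $S$}, we always refer to the frame $S$.

\subsection{Exact meets and kernels}

A meet $x=\bwe_ix_i$ is \emph{exact} if $x\ve a=\bwe_i(x_i\ve a)$ for all $a$, and \emph{strongly exact} if $\op(x)=\bca_i\op(x_i)$; see \cite{ball14}. We say that a filter \emph{respects} the meet if it contains $x$ whenever it contains every $x_i$. The filters respecting all exact meets form $\fe(L)$, and those respecting all strongly exact meets form $\fse(L)$. Both are sublocales of the frame $\Fi(L)$ of filters.

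The \emph{kernel} of a sublocale $S$ is the filter $\ker S=\{a:S\se\op(a)\}=\{a:S\cap\cl(a)=\OO\}$. Since $\up a\to F=\{x:x\ve a\in F\}$ in $\Fi(L)$, we have
\begin{equation}\label{e:ker}
\ker\bve_iS_i=\bca_i\ker S_i,\qquad \up a\to\ker S=\ker(S\cap\cl(a)).
\end{equation}

\begin{theorem}[\cite{moshier20,jakl25}]\label{t:kernels}
The strongly exact filters are the kernels of sublocales, and $\ker$ is an anti-isomorphism from the fitted sublocales onto $\fse(L)$. The exact filters are the intersections of kernels of locally closed sublocales.
\end{theorem}

A sublocale $S$ is \emph{exact} if its frame surjection $\sigma_S:L\to S$ preserves exact meets; this form of the definition is established in \cite[Section 5]{suarez24top}. The exact sublocales form $\Se(L)$.

\subsection{Raney extensions}

A \emph{Raney extension} over $L$ is a coframe $C$ containing $L$ as a meet-generating subset, the inclusion preserving the frame operations and the strongly exact meets. We identify two of them if they are isomorphic by a map fixing $L$. The \emph{spectrum} of $C$ consists of its completely join-prime elements.

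\begin{theorem}[\cite{suarez24top,suarez25}]\label{t:raney}
The assignment $C\mapsto\{\up c\cap L:c\in C\}$ identifies the Raney extensions over $L$ with the members of the interval
\[
\Ran(L)=[\fe(L),\fse(L)]
\]
of $\Ss(\fse(L))$. The spectrum of $\ca C\in\Ran(L)$ is thereby identified with $\{p\in\pt(L):\ker\bl(p)\in\ca C\}$. The spectrum of $\fe(L)$ is $\pt_D(L)$, and the sets occurring as spectra are those between $\pt_D(L)$ and $\pt(L)$.
\end{theorem}

Explicitly, a member of $\Ran(L)$ is a set of strongly exact filters which contains the exact ones and is closed under intersections and under the maps $\up a\to-$. It is \emph{sober} if its spectrum is $\pt(L)$.

\subsection{Cardinals}

We work in ZFC, and use two classical theorems.

\begin{theorem}[Pierce \cite{pierce58}]\label{t:pierceBA}
If $B$ is an infinite complete Boolean algebra, then $|B|^{\aleph_0}=|B|$.
\end{theorem}

\begin{theorem}[Hajnal \cite{hajnal61}]\label{t:hajnal}
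Let $\chi$ be an infinite cardinal, let $|I|>\chi^+$, and let $f:I\to\ca P(I)$ satisfy $|f(i)|\leq\chi$ for all $i$. Then there is $J\se I$ with $|J|=|I|$ such that $j\notin f(i)$ for all distinct $i,j\in J$.
\end{theorem}

We also need some known facts of cardinal arithmetic. Item (3) below is an observation of Hajnal and Shelah.

\begin{lemma}\label{l:arith}
Let $\theta$, $\tau$ and $\nu$ denote infinite cardinals.
\begin{enumerate}
\item A nondecreasing $\tau$-sequence of nonzero cardinals with supremum $\theta$ has product $\theta^\tau$.
\item Suppose $\rho^\tau<\theta$ for all $\rho<\theta$. Then $\theta^\tau=\theta$ if $\cf\theta>\tau$, and $\theta^\tau=\theta^{\cf\theta}$ otherwise.
\item For fixed $\nu$, the set $\{\nu^\tau:2^\tau<\nu\}$ is finite.
\item If $1\leq\kappa_i\leq\nu$ for $i\in I$ and $\pi=\prod_i\kappa_i>\nu$, then $\pi=\nu^\tau$ for some $\tau\leq|I|$.
\end{enumerate}
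\end{lemma}
\begin{proof}
For (1) and (2), see \cite[Lemma 5.9 and Theorem 5.20]{jech03}.

For (3), when $2^\tau<\nu$ let $\theta_\tau$ be the least cardinal with $\theta_\tau^\tau\geq\nu$. It is nonincreasing in $\tau$, so it takes finitely many values. If $\rho<\theta_\tau$ then $(\rho^\tau)^\tau<\nu$, so $\rho^\tau<\theta_\tau$. By (2), $\nu^\tau=\theta_\tau^\tau$ is either $\theta_\tau$ or $\theta_\tau^{\cf\theta_\tau}$.

For (4), enumerate nondecreasingly a subfamily with product $\pi$, choosing these so that the order type $\delta$ is least. Proper initial segments have product less than $\pi$. Hence each nonempty final segment has product $\pi$, and so has type $\delta$. As $\pi>\nu$, the cardinal $\tau=|\delta|$ is infinite. By a recursion of length $\tau$, choose distinct ordinals $\gamma_{\xi,\beta}\in[\beta,\delta)$ for $(\xi,\beta)\in\tau\times\delta$. This gives $\tau$ disjoint cofinal subsets of $\delta$. The product over each is at least the supremum $\rho$ of the subfamily, so $\pi=\rho^\tau$. From $\rho\leq\nu<\rho^\tau$ we get $\pi=\nu^\tau$.
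\end{proof}

\section{Defects and scatteredness}

Let us call a sublocale \emph{convex} if it is the intersection of a closed sublocale and a fitted one. Each sublocale $T$ lies in a least convex one, its \emph{hull} $\cl(\bwe T)\cap\bca\{\op(a):a\in\ker T\}$, which has the same kernel as $T$. A \emph{defect} of $L$ is a convex sublocale containing no nontrivial locally closed sublocale of $L$. A convex sublocale contained in a defect is again a defect. The name is explained by the next lemma, in which for a meet $x=\bwe_ix_i$ we put
\[
\delta(x_i)=\cl(x)\cap\bca_i\op(x_i).
\]

\begin{lemma}\label{l:defect}
Let $x=\bwe_ix_i$ be a meet in a frame $L$.
\begin{enumerate}
\item The meet is strongly exact if and only if $\delta(x_i)=\OO$.
\item The meet is exact if and only if $\delta(x_i)$ is a defect. Every defect arises in this way.
\item If $\ker S$ does not respect the meet, then $\OO\neq S\cap\cl(x)\se\delta(x_i)$. If $\OO\neq T\se\delta(x_i)$, then $\ker T$ does not respect it.
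\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (3) hold because $\cl(x)$ is the complement of $\op(x)$. Suppose the meet is exact and $\cl(a)\cap\op(b)\se\delta(x_i)$. Then $b\leq a\ve x_i$ for all $i$, so $b\leq a\ve x$. Thus $\cl(a)\cap\op(b)$ lies in $\op(x)$ as well as in $\cl(x)$, and is trivial. Conversely, let $\delta(x_i)$ be a defect, let $a\in L$, and put $b=\bwe_i(x_i\ve a)$. The sublocale $\cl(a\ve x)\cap\op(b)$ lies in $\delta(x_i)$, so it is trivial, and $b\leq a\ve x$.

Finally, let $N=\cl(y)\cap\bca_i\op(x_i)$ be any defect. Replacing $x_i$ by $x_i\ve y$, we may assume $y\leq\bwe_ix_i$. As $\cl(y)\cap\op(\bwe_ix_i)\se N$ must be trivial, $y=\bwe_ix_i$ and $N=\delta(x_i)$.
\end{proof}

\begin{lemma}\label{l:exact}
Let $S$ be a sublocale of $L$.
\begin{enumerate}
\item The filter $\ker S$ is exact if and only if no nontrivial closed sublocale of $S$ lies in a defect of $L$.
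\item The sublocale $S$ is exact if and only if no nontrivial locally closed sublocale of $S$ lies in a defect of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ker S$ is not exact, Lemma \ref{l:defect} gives a nontrivial $S\cap\cl(x)$ inside a defect. If a nontrivial $S\cap\cl(a)$ lies in a defect, the same lemma shows that its kernel $\up a\to\ker S$ is not exact. Then $\ker S$ is not exact either, as $\fe(L)$ is a sublocale of $\Fi(L)$. This proves (1).

We have $\sigma_S(b)\leq\sigma_S(y)$ if and only if $y\in\ker(S\cap\op(b))$. So $\sigma_S$ preserves a given meet if and only if all the filters $\ker(S\cap\op(b))$ respect it, and (2) follows from (1).
\end{proof}

\begin{lemma}\label{l:boolean}
Every Boolean sublocale is convex, and either is locally closed or contains a nontrivial defect. For a prime $p$, the sublocale $\bl(p)$ is locally closed if $p$ is covered, and is a defect otherwise.
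\end{lemma}
\begin{proof}
We claim that $\bl(a)=\cl(a)\cap\bca\{\op(d):d\to a=a\}$. The right-hand side contains $a$, and so contains $\bl(a)$. Let $y$ belong to it, and put $d=y\ve(y\to a)$. Then $d\to a=a$, whence
\[
y=d\to y=(y\to a)\to y\geq(y\to a)\to a\geq y .
\]
So $y\in\bl(a)$, and $B=\bl(a)$ is convex.

For the dichotomy we may pass to $\cl(a)$, and so assume $a=0$. We first show that each locally closed $T=\cl(w)\cap\op(v)\se B$ is open. As $B$ is Boolean, $T=B\cap\op(t)$ for some $t$. Then $B\cap\op(t\we w)=\OO$, so $0\in B\se\cl(t\we w)$ and $t\we w=0$. Therefore $\op(t)\se\cl(w)$, and $T=\op(t)\cap\op(v)$. Now let $\op(u)$ be the largest open sublocale inside $B$. By what we have shown, $B\cap\cl(u)$ is a defect. If it is trivial, then $B=\op(u)$.

If $p$ is covered and $p^+$ is the meet of the elements strictly above it, then $\bl(p)=\cl(p)\cap\op(p^+)$. Conversely, suppose $\bl(p)=\cl(a)\cap\op(b)$. For $x>p$ we have $\bl(p)\se\op(x)$, so $b\leq a\ve x=x$. As $b\nleq p$, the prime $p$ is covered.
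\end{proof}

We can now remove subfitness from the uniqueness theorem of \cite{suarez24top}. The proof passes through the criterion for scatteredness in terms of Boolean sublocales, which goes back to \cite{beazer79}; see also \cite{plewe00}. The implications starting from (1) are the easy ones, and the point of the theorem lies in their converses.

\begin{theorem}\label{t:scattered}
For any frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is scattered.
\item All defects of $L$ are trivial.
\item $L$ has a unique Raney extension.
\item Every exact meet in $L$ is strongly exact.
\item $\Se(L)=\Ss(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{t:kernels} and \ref{t:raney}, (3) says that every kernel is exact. So Lemma \ref{l:exact} shows that (2) is equivalent to (3) and to (5), and Lemma \ref{l:defect} shows that it is equivalent to (4).

If $\Ss(L)$ is Boolean, taking complements shows that every sublocale is a join of locally closed ones, and (2) follows. If (2) holds, every $\bl(a)$ is complemented by Lemma \ref{l:boolean}. Since $S=\bve_{a\in S}\bl(a)$, every element of the frame $\Ss(L)^{op}$ is a meet of complemented elements, and so equals its double pseudocomplement. Hence $\Ss(L)$ is Boolean.
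\end{proof}

\section{Spectra and exact sublocales}

The results of this section involve the following weakening of scatteredness.
\begin{itemize}
\item[(B)] Every atomless Boolean sublocale of $L$ is locally closed.
\end{itemize}

\begin{lemma}\label{l:B}
A frame satisfies \textup{(B)} if and only if it has no nontrivial atomless Boolean defect, and this holds if and only if every sublocale of a defect is spatial.
\end{lemma}
\begin{proof}
Sublocales of atomless Boolean frames are atomless Boolean, so the first equivalence follows from Lemma \ref{l:boolean}. A nontrivial atomless Boolean frame is not spatial. Suppose that there is no defect of this kind, that $T$ lies in a defect, and that $a\in T$. Each nontrivial sublocale of $\bl(a)$ is a Boolean defect, so it has a coatom. Hence $\bl(a)$ is atomic, and its bottom $a$ is the meet of its coatoms. These are primes of $T$.
\end{proof}

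\subsection{Raney extensions with a given spectrum}

For $\ca S\se\Ss(L)$, let $\langle\ca S\rangle$ consist of all intersections of exact filters and filters $\ker(S\cap\cl(a))$, with $S\in\ca S$ and $a\in L$. By \eqref{e:ker}, this is the least Raney extension containing the kernels of the members of $\ca S$.

\begin{lemma}\label{l:generated}
Let $\ca S\se\Ss(L)$.
\begin{enumerate}
\item The spectrum of $\langle\ca S\rangle$ consists of the covered primes of $L$ and the coatoms of the members of $\ca S$.
\item If a nontrivial defect $N$ is disjoint from each member of $\ca S$, then $\ker N\notin\langle\ca S\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is a coatom of $S$ then $S\cap\cl(p)=\bl(p)$, so the primes listed in (1) are in the spectrum. Conversely, let $P=\ker\bl(p)=L\sm\da p$ belong to $\langle\ca S\rangle$. If $P$ is an intersection of filters $F_j$, it is one of them: otherwise, choosing $a_j\in F_j\sm P$ gives $\bve_ja_j\in\bca_jF_j\sm P$. So either $P$ is exact, and $p$ is covered, or $P=\ker(S\cap\cl(a))$ with $S\in\ca S$. In the second case $S\cap\cl(a)\neq\OO$, so $a\notin P$, that is, $a\leq p$. It follows that for $x\geq p$ we have $S\cap\cl(x)=\OO$ if and only if $x\neq p$. Thus $p$ is a coatom of $S$.

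For (2), write $N=\delta(x_i)$ for an exact meet. By Lemma \ref{l:defect}(3), every filter in $\langle\ca S\rangle$ respects this meet, while $\ker N$ does not.
\end{proof}

For $\pt_D(L)\se Y\se\pt(L)$, put $\ca S_Y=\{\bl(p):p\in Y\}$. Then $\langle\ca S_Y\rangle$ is the least Raney extension with spectrum $Y$.

\begin{theorem}\label{t:fibre}
For a frame $L$ and a set $Y$ with $\pt_D(L)\se Y\se\pt(L)$, the following are equivalent.
\begin{enumerate}
\item Exactly one Raney extension over $L$ has spectrum $Y$.
\item Every nontrivial defect containing no element of $Y$ has a coatom.
\item $L$ satisfies \textup{(B)}, and the filter $\bca_n(L\sm\da p_n)$ is exact for every sequence of primes $p_0<p_1<\cdots$ such that no interval $[p_0,p_n]$ meets $Y$.
\end{enumerate}
If \textup{(B)} fails, at least $2^{\aleph_0}$ Raney extensions over $L$ have spectrum $Y$.
\end{theorem}
\begin{proof}
Suppose that $N$ is a counterexample to (2). By Lemma \ref{l:generated}, the extensions $\langle\ca S_Y\rangle$ and $\langle\ca S_Y\cup\{N\}\rangle$ are distinct and both have spectrum $Y$. So (1) implies (2).

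Assume (2), let $\ca C$ have spectrum $Y$, and let $F=\ker S\in\ca C$ with $S$ fitted. To see that $F\in\langle\ca S_Y\rangle$, take $x$ lying in every member of $\langle\ca S_Y\rangle$ which contains $F$. We must show that $x\in F$, that is, that the convex sublocale $N=S\cap\cl(x)$ is trivial. If $T\se N$ is locally closed in $L$ or belongs to $\ca S_Y$, then $F\se\ker T\in\langle\ca S_Y\rangle$. So $T\se\op(x)$, and $T=\OO$. Thus $N$ is a defect containing no element of $Y$. A coatom $p$ of $N$ would satisfy $\ker\bl(p)=\up p\to F\in\ca C$, and so would belong to $Y$. Hence $N$ has no coatom, and $N=\OO$. This proves (1).

Again assume (2). An atomless Boolean sublocale has no primes, so (B) holds by Lemma \ref{l:B}. For a sequence as in (3), the given filter is the kernel of $\bve_n\bl(p_n)=\{p_n:n<\omega\}\cup\{1\}$. If it is not exact, then by Lemma \ref{l:exact} some $T=\{p_n:n\geq m\}\cup\{1\}$ lies in a defect, and so the hull $N$ of $T$ is a defect. A prime $q\in N$ satisfies $q\geq p_m$, and $q\notin\ker T$ because $q\notin\op(q)$. Hence $p_m\leq q\leq p_n$ for some $n\geq m$. So $q$ is neither in $Y$ nor a coatom of $N$, contradicting (2). This proves (3).

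Assume (3), and let $N=\cl(x)\cap\bca_i\op(x_i)$ be a counterexample to (2). It is spatial by Lemma \ref{l:B} and has no coatom, so it contains primes $p_0<p_1<\cdots$. A prime $q$ is in $N$ if and only if $x\leq q$ and $x_i\nleq q$ for all $i$. So each prime in an interval $[p_0,p_n]$ is in $N$, and hence outside $Y$. By (3), the kernel of $\bve_n\bl(p_n)\se N$ is exact, contradicting Lemma \ref{l:exact}.

Finally, suppose that (B) fails, and let $N$ be a nontrivial atomless Boolean defect. It has at least $2^{\aleph_0}$ sublocales $T$, and each $\langle\ca S_Y\cup\{T\}\rangle$ has spectrum $Y$. If $T\nsubseteq T'$, their difference in the Boolean algebra $\Ss(N)$ is a nontrivial defect. It is closed in $T$, and disjoint from $T'$ and from the members of $\ca S_Y$. By Lemma \ref{l:generated}(2), its kernel distinguishes the two extensions.
\end{proof}

\begin{corollary}\label{c:spectra}
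Let $L$ be a frame.
\begin{enumerate}
\item $L$ has a unique sober Raney extension if and only if it satisfies \textup{(B)}.
\item Taking spectra is an isomorphism $\Ran(L)\cong[\pt_D(L),\pt(L)]$ if and only if every nontrivial defect has a coatom.
\item $\Ran(L)$ is finite if and only if $L$ satisfies \textup{(B)} and has a finite number $n$ of primes which are not covered. In this case $|\Ran(L)|=2^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $Y=\pt(L)$. For (2), note that defects contain no element of $\pt_D(L)$, by Lemma \ref{l:boolean}, and that $Y\mapsto\langle\ca S_Y\rangle$ is monotone. The conditions in (3) are necessary by Theorems \ref{t:raney} and \ref{t:fibre}. If they hold, each defect is spatial with finitely many primes, hence finite, and (2) applies.
\end{proof}

\subsection{Exact sublocales and D-sublocales}

Theorem \ref{t:scattered} answers one of the two questions at the end of \cite{suarez24top}. We now answer the other.

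\begin{theorem}\label{t:exactD}
For a frame $L$, the following are equivalent.
\begin{enumerate}
\item $\Se(L)=\Sd(L)$.
\item Every nontrivial sublocale $T$ of a defect has $\pt_D(T)\neq\emptyset$.
\item $L$ satisfies \textup{(B)}, and the filter $\bca_{p\in Q}(L\sm\da p)$ is exact for every $Q\se\pt(L)$ such that $p=\bwe\{q\in Q:q>p\}$ for all $p\in Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inclusion $\Se(L)\se\Sd(L)$ always holds. Indeed, if $p\in\pt_D(S)\sm\pt_D(L)$, then by Lemma \ref{l:boolean} the sublocale $\bl(p)$ is locally closed in $S$ and is a defect of $L$. So $S$ is not exact, by Lemma \ref{l:exact}.

Assume (1). A sublocale without covered primes is a D-sublocale, and so it is exact. Nontrivial defects are not exact, so (B) holds by Lemma \ref{l:B}. For $Q$ as in (3), the sublocale $S=\bve_{p\in Q}\bl(p)$ consists of the meets of subsets of $Q$. A covered prime of $S$ would therefore be in $Q$, which the condition on $Q$ forbids. So $S$ is exact, and its kernel is exact by Lemma \ref{l:exact}. This proves (3).

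Assume (3), and let $T$ be a counterexample to (2). By Lemma \ref{l:B} it is spatial. Having no covered primes, it is such that $Q=\pt(T)$ satisfies the condition in (3). So the kernel of $T=\bve_{p\in Q}\bl(p)$ is exact, contradicting Lemma \ref{l:exact}.

Assume (2), and let $S$ be a sublocale which is not exact. Some nontrivial $T$, locally closed in $S$, lies in a defect. Let $p\in\pt_D(T)$. Then $\bl(p)$ is locally closed in $T$, hence in $S$, but not in $L$. By Lemma \ref{l:boolean}, $p\in\pt_D(S)\sm\pt_D(L)$, and $S$ is not a D-sublocale.
\end{proof}

\begin{corollary}\label{c:chain}
Each of the following properties of a frame $L$ implies the next.
\begin{enumerate}
\item $L$ has a unique Raney extension.
\item The Raney extensions over $L$ are determined by their spectra.
\item $\Se(L)=\Sd(L)$.
\item $L$ has a unique sober Raney extension.
\end{enumerate}
\end{corollary}
\begin{proof}
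Only the step from (2) to (3) remains to be shown. Let $T$ be a nontrivial sublocale of a defect. Its hull $N$ has a coatom $p$, by Corollary \ref{c:spectra}. Since $p\notin\ker N=\ker T$, we have $\OO\neq T\cap\cl(p)\se\bl(p)$. So $p$ is a coatom of $T$, and Theorem \ref{t:exactD} applies.
\end{proof}

Example \ref{x:strict} will show that none of these implications can be reversed.

\section{The number of Raney extensions}

\subsection{Prescribing the defects}

We first show that any frame can be made the largest defect of a $T_1$ space. The construction is a variation on Nj\aa stad's device of removing nowhere dense sets from open sets \cite{njastad65}.

\begin{theorem}\label{t:realize}
For every frame $M$ there is a $T_1$ space whose frame of opens $L$ has a largest defect, isomorphic to $M$, and satisfies $\Ran(L)\cong\Ss(\fse(M))$.
\end{theorem}
\begin{proof}
Regard $M$ as a subframe of a complete Boolean algebra $B$, for instance the Booleanization of $\Ss(M)^{op}$. Let $Z$ be the product of the Stone space of $B$ with $\mathbb R$, and for $a\in M$ let $\hat a\se Z$ be the clopen set determined by $a$. Singletons are nowhere dense in $Z$, and $\bigcup_i\hat a_i$ is dense in $\hat a$ whenever $a=\bve_ia_i$. Put
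\[
L=\{\hat a\sm D:a\in M,\ D\text{ nowhere dense in }Z\}.
\]
This family is closed under finite intersections. If $a=\bve_ia_i$ and each $D_i$ is nowhere dense, then so is $\hat a\sm\bigcup_i(\hat a_i\sm D_i)$, because its trace on each $\hat a_i$ is. Hence $L$ is a $T_1$ topology on the set $Z$. The map $q:L\to M$ given by $\hat a\sm D\mapsto a$ is well defined, since $\hat a\sm\hat b$ is open and nonempty when $a\nleq b$, and it is a frame surjection.

Let $\Phi=q^{-1}(1)$ and $N=\bca_{G\in\Phi}\op(G)$. If $q(U)=q(V)$, then $U\cap G=V\cap G$ for some $G\in\Phi$. So the congruence of $q$ is the least one identifying all members of $\Phi$ with the top. Consequently $N\cong M$ and $\ker N=\Phi$. The set-theoretic intersection of $\Phi$ is empty, so $\bwe\Phi=\emptyset$ is an exact meet, and $N$ is a defect by Lemma \ref{l:defect}. For $G\in\Phi$ the frame $\cl(G)\cong\ca P(Z\sm G)$ is Boolean, so all its sublocales are closed in $L$. Every defect is therefore disjoint from each such $\cl(G)$, and lies in $N$.

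Let $\ca N$ be the closed sublocale $\{F:F\supseteq\Phi\}$ of $\fse(L)$. The fitted sublocales of $N$ are the fitted sublocales of $L$ contained in $N$, so $\ca N\cong\fse(M)$ by Theorem \ref{t:kernels}. We claim that $\ca N$ and $\fe(L)$ are complements in $\Ss(\fse(L))$. An exact filter containing $\Phi$ contains $\emptyset$, so they are disjoint. For any sublocale $S$ of $L$,
\[
\ker S=\ker(S\cap N)\cap\bca_{G\in\Phi}\ker(S\cap\cl(G)).
\]
Indeed, if $U$ is in the right-hand side, then $S\cap\cl(U)$ is disjoint from $N$ and contained in every $\op(G)$, so it is trivial. The first filter on the right is in $\ca N$, and the others are exact, being kernels of closed sublocales. This proves the claim. By distributivity, $\ca C\mapsto\ca C\cap\ca N$ is an isomorphism $\Ran(L)\cong\Ss(\ca N)$.
\end{proof}

\begin{corollary}\label{c:boolean}
Every complete Boolean algebra is isomorphic to the lattice of Raney extensions over the frame of opens of a $T_1$ space.
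\end{corollary}
\begin{proof}
If $M$ is Boolean, all its sublocales are open. Hence $\fse(M)\cong M^{op}\cong M$ and $\Ss(M)\cong M$.
\end{proof}

\begin{example}\label{x:strict}
The four properties in Corollary \ref{c:chain} are distinct, even for $T_1$ spaces. Apply Theorem \ref{t:realize} to the following chains.
\begin{itemize}
\item For $M=\{0,1\}$, the only nontrivial defect has a coatom. So (2) holds and (1) fails.
\item The ordinal $M=\omega+1$ has no coatom, but the least element of each nontrivial sublocale is a covered prime of it. So (3) holds and (2) fails.
\item The real interval $M=[0,1]$ has no covered primes, and its sublocales are chains, hence spatial. So (4) holds and (3) fails.
\end{itemize}
In the last case $M$ is a spatial D-sublocale which is not exact. Thus, in the final corollary of \cite{suarez24top}, spatiality has to be understood as generation by covered primes.
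\end{example}

\subsection{Discrete subsets of a frame}

We now work towards the restriction on $|\Ran(L)|$. In this subsection $A$ is a \emph{zero-dimensional} frame, meaning that each element is a join of complemented ones. Each interval $[x,y]$ of $A$ is a quotient frame, by $z\mapsto(z\ve x)\we y$.

A set $U\se A$ is \emph{disjoint over $x$} if $u\nleq x$ for all $u\in U$, and $u\we u'\leq x$ for all distinct $u,u'\in U$. In this case
\begin{equation}\label{e:product}
[x,x\ve\textstyle\bve U]\cong\displaystyle\prod_{u\in U}[x,x\ve u],
\end{equation}
and in particular $2^{|U|}\leq|A|$. We call $U$ \emph{discrete} if it is disjoint over some element. Equivalently, it is disjoint over $z_U=\bve\{u\we u':u,u'\in U,\ u\neq u'\}$. Subsets of discrete sets are discrete. For $v\in A$, put $\sz(v)=|\da v|$, and let $\spr(v)$ be the supremum of the cardinalities of the discrete subsets of $\da v$. We record two facts.
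\begin{itemize}
\item[(D1)] If $u_i\nleq x_i$ and $u_i\we u_j\leq x_i$ for all $i$ and all $j\neq i$, then the $u_i$ are distinct and form a discrete set $U$. Indeed, $u_i\we z_U\leq x_i$.
\item[(D2)] If $U$ is disjoint over $x$, at most $\spr(v)$ elements $u\in U$ satisfy $u\we v\nleq x$. This follows by applying (D1) to these meets.
\end{itemize}

\begin{lemma}\label{l:local}
Let $\phi$ be $\sz$ or $\spr$, and let $\kappa_0<\kappa_1<\cdots$ be infinite cardinals with supremum $\kappa\leq\phi(1)$. Then one of the following holds.
\begin{enumerate}
\item There are pairwise disjoint elements $v_n$, for $n<\omega$, with $\phi(v_n)>\kappa_n$.
\item For some $n$, there is $v$ with $\phi(v)\geq\kappa$ which is a join of elements $u$ with $\phi(u)\leq\kappa_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sz(u\ve v)\leq\sz(u)\sz(v)$, and $\spr(u\ve v)\leq\spr(u)+\spr(v)$ by (D2). Starting from $r_0=1$, try to choose a complemented $v_n\leq r_n$ such that $\phi(v_n)>\kappa_n$ and $r_{n+1}=r_n\we\neg v_n$ has $\phi(r_{n+1})\geq\kappa$. If this never fails, (1) holds.

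Suppose it fails at $r=r_n$. For complemented $u\leq r$, one of $u$ and $r\we\neg u$ has $\phi$-value at least $\kappa$, so the other has $\phi$-value at most $\kappa_n$. Let $v$ be the join of the complemented $u\leq r$ with $\phi(u)\leq\kappa_n$. If $v<y\leq r$, there is a complemented $u\leq y$ with $u\nleq v$. Then $r\we\neg u\leq v$, and $y=r$. So $[v,r]$ has at most two elements.

It follows that $\sz(r)\leq2\sz(v)$. We also have $\spr(r)\leq\spr(v)+1$. To see this, let $U\se\da r$ be disjoint over $x$, and suppose that $u\we v\leq x$ for some $u\in U$. Then $u\ve v=r$, so any other $u'\in U$ equals $(u'\we u)\ve(u'\we v)$ and has $u'\we v\nleq x$. Now (D2) applies. In either case $\phi(v)\geq\kappa$.
\end{proof}

The next lemma is a pointfree form of a theorem of Hajnal and Juh\'asz on the spread of a space; see \cite[Chapter 4]{juhasz80}.

\begin{lemma}\label{l:spread}
If $A$ is infinite, the least cardinal $\kappa$ which is not the size of a discrete subset of $A$ has uncountable cofinality.
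\end{lemma}
\begin{proof}
The Boolean algebra of complemented elements is infinite, so it has an infinite disjoint subset, and $\kappa>\aleph_0$. Suppose that $\kappa$ is the supremum of infinite cardinals $\kappa_0<\kappa_1<\cdots$. Then $\spr(1)=\kappa$, and we apply Lemma \ref{l:local}. In case (1), take a discrete subset of size $\kappa_n$ in each $\da v_n$. Their union is discrete by (D1), a contradiction.

In case (2), take for each $m$ a set $U_m\se\da v$ of size $\kappa_m$, disjoint over some $x_m$. Shrinking its elements, we may assume that $\spr(u)\leq\kappa_n$ for all $u\in U_m$. On $I=\{(u,m):u\in U_m\}$ define
\[
f(u,m)=\{(u',m')\in I:u\we u'\nleq x_{m'}\}.
\]
By (D2), these sets have size at most $\kappa_n$. Theorem \ref{t:hajnal} and (D1) give a discrete set of size $\kappa$, again a contradiction.
\end{proof}

\subsection{An extension of Pierce's theorem}

We call $(A,K)$ a \emph{strictly zero-dimensional pair} if $A$ is a frame, $K$ is a subframe whose elements are complemented in $A$, and the elements $k\we\neg l$, for $k,l\in K$, join-generate $A$. Thus $A$ and $K$ are the total part and the first part of a strictly zero-dimensional biframe; see \cite{manuell17}. For each frame $M$, the frame $\Ss(M)^{op}$ with its closed sublocales is such a pair. Any interval of $A$ is again such a pair, with the image of $K$ under the quotient map.

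\begin{proposition}\label{p:bound}
Let $(A,K)$ be a strictly zero-dimensional pair and $\nu$ an infinite cardinal. Suppose that:
\begin{itemize}
\item[\textup{(a)}] $|K|\leq\nu$;
\item[\textup{(b)}] $1$ is a join of elements $u$ with $\sz(u)\leq\nu$;
\item[\textup{(c)}] for each discrete $U\se A$ we have $2^{|U|}\leq\nu$, and either $\nu^{|U|}\leq\nu$ or $\nu^{|U|}>|A|$.
\end{itemize}
Then $|A|\leq\nu$.
\end{proposition}
\begin{proof}
We use induction on $w=|K|$, noting that the hypotheses are inherited by each interval $\up z$. If $w$ is finite then so is $A$, so let $w$ be infinite. Let $\ca U$ be the set of elements $u=k\we\neg l$, with $k,l\in K$, such that $\sz(u)\leq\nu$. It join-generates $A$, and $|\ca U|\leq w$.

For each $x\in A$ fix a maximal set $U_x\se\ca U$ disjoint over $x$. Then
\begin{equation}\label{e:code}
x=\bwe_{u\in U_x}(u\to x),
\end{equation}
since an element of $\ca U$ below the right-hand side and not below $x$ could be added to $U_x$. For $V\se U_x$ put
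\[
x_V=\bwe_{u\in V}(u\to x)=\textstyle(\bve V)\to(x\we\bve V).
\]
For a fixed discrete $V\se\ca U$, there are at most $\nu$ elements of the form $x_V$. Indeed, $x\we\bve V$ lies in $[z_V,\bve V]$. By \eqref{e:product}, this interval is a product of $|V|$ frames of size at most $\nu$. By Lemma \ref{l:arith}(4) and (c), it has size at most $\nu$.

If $w^{|U|}\leq\nu$ for all discrete $U$, then $\ca U$ has at most $\nu$ discrete subsets, and \eqref{e:code} gives $|A|\leq\nu$. So assume otherwise. Let $\tau$ be least with $w^\tau>\nu$, and let $\theta\leq w$ be least with $\theta^\tau>\nu$. Then $\tau$ is infinite and is the size of a discrete set. By (c) and the minimality of $\theta$, the cardinal $\theta$ is infinite and
\[
\theta^\tau=\nu^\tau>|A|,\qquad \rho^\tau<\theta\ \text{ for all }\rho<\theta .
\]
Lemma \ref{l:arith}(2) and the minimality of $\tau$ give $\cf\theta=\tau$. So $\tau$ is regular, and $\theta>2^\tau$ is singular. We also have the following.
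\begin{itemize}
\item[$(*)$] If a product of nonzero cardinals is at most $|A|$, then for some infinite $\rho<\theta$ fewer than $\tau$ of the factors exceed $\rho$.
\end{itemize}
For otherwise we could choose $\tau$ distinct factors dominating a sequence cofinal in $\theta$, and the product would be at least $\theta^\tau$ by Lemma \ref{l:arith}(1).

For $x\in A$, let $x^\circ$ be the largest element of $K$ below $x$. The meet in $K$ of $V\se K$ is then $(\bwe V)^\circ$, and we call it the $K$-meet. For infinite $\rho<\theta$, put
\[
T_\rho=\{x\in A:|\up x|\leq\rho\},\qquad W_\rho=\{x^\circ:x\in T_\rho\},\qquad t_\rho=\bwe T_\rho .
\]
Our aim is to apply the induction hypothesis to $\up t_\rho$.

\medskip
\noindent\emph{Step 1. There is an infinite $\chi<\theta$ bounding the sizes of the well-ordered chains in $K$. If $V\se K$ and $|V|<\theta$, the subsets of $V$ have fewer than $\theta$ joins, and fewer than $\theta$ $K$-meets.}

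Let $B$ be the Booleanization of $A$. It contains $K$, its meets are those of $A$, and joins in $K$ are also joins in $B$. Call a nonzero $b\in B$ homogeneous if $B\cap\da b'$ has the same size for all nonzero $b'\leq b$ in $B$. Each nonzero element is above a homogeneous one, so $B\cong\prod_jB_j$ with $B_j=B\cap\da b_j$ and each $b_j$ homogeneous. Choose $\rho$ for this product by $(*)$. As $\cf\theta=\tau$, we may enlarge $\rho$ so that each factor has size at most $\rho$ or at least $\theta$. Let $B'$ be the product of the large factors, and $B''$ that of the others.

A large factor has no $\tau$ pairwise disjoint nonzero elements, as by homogeneity these would give it size at least $\theta^\tau$. There are fewer than $\tau$ large factors and $\tau$ is regular, so the same holds for $B'$. Consequently every join in $B'$ is the join of a subfamily of size less than $\tau$, and likewise for meets. Next, $|B''|<\theta$. Otherwise $|B''|=\rho^\sigma$ for some $\sigma$ by Lemma \ref{l:arith}(4), where $\sigma>\tau$ because $\rho^\tau<\theta$; then $|B''|=|B''|^\tau\geq\theta^\tau>|A|$.

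So the subsets of $V$ have at most $(|V|+2)^\tau\cdot|B''|<\theta$ joins and meets in $B$, and these determine the joins and the $K$-meets. The successive differences in a well-ordered chain are pairwise disjoint, so $\chi=\tau+|B''|$ is as required.

\medskip
\noindent\emph{Step 2. For each infinite $\rho<\theta$ we have $|W_\rho|<\theta$.}

Suppose not. We choose $x_\alpha\in T_\rho$ and $k_\alpha=x_\alpha^\circ$ by recursion on $\alpha<\theta$. Let $J_\alpha$ be the set of joins of subsets of $\{k_\beta:\beta<\alpha\}$. By Step 1, applied twice, we can choose $x_\alpha$ so that $k_\alpha$ is not the $K$-meet of a subset of $J_\alpha$. Let $d_\alpha$ be the $K$-meet of $\{h\in J_\alpha:h\geq k_\alpha\}$, and put $u_\alpha=d_\alpha\we\neg k_\alpha$. Since $d_\alpha>k_\alpha=x_\alpha^\circ$, we have $d_\alpha\nleq x_\alpha$, and so $u_\alpha\nleq x_\alpha$.

We claim that for each $x\in T_\rho$ at most $\rho\cdot\chi$ indices $\alpha$ satisfy $u_\alpha\nleq x$. As $|\up x|\leq\rho$, it suffices to show that for each $y\geq x$ the set
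\[
I_y=\{\alpha<\theta:u_\alpha\nleq x,\ x\ve k_\alpha=y\}
\]
has size at most $\chi$. For $\alpha\in I_y$ put $h_\alpha=\bve\{k_\beta:\beta\in I_y,\ \beta<\alpha\}$. Then $h_\alpha\in J_\alpha$ and $h_\alpha\leq y$. If $k_\alpha\leq h_\alpha$, then $d_\alpha\leq h_\alpha\leq x\ve k_\alpha$ and so $u_\alpha\leq x$, which is false. Hence $(h_\alpha)_{\alpha\in I_y}$ is strictly increasing, and the claim follows from Step 1.

Apply Theorem \ref{t:hajnal} to $f(\beta)=\{\alpha:u_\alpha\nleq x_\beta\}$, noting that $(\rho\cdot\chi)^+<\theta$ as $\theta$ is singular. By (D1), we obtain a discrete set of size $\theta$. Since $2^\theta\geq\theta^\tau>\nu$, this contradicts (c).

\medskip
\noindent\emph{Step 3. For each infinite $\rho<\theta$ we have $|\up t_\rho|\leq\nu$.}

For $k\in K$, let $k'\geq k$ be the $K$-meet of $\{m\in W_\rho:m\geq k\}$. If $x\in T_\rho$ then $x\ve k\in T_\rho$, so $k'\leq(x\ve k)^\circ\leq x\ve k$, and $k'\we\neg k\leq x$. Therefore $k'\we\neg k\leq t_\rho$, and $k\ve t_\rho=k'\ve t_\rho$. By Steps 1 and 2 there are fewer than $\theta$ elements $k'$. So the image of $K$ in $\up t_\rho$ has size less than $w$, and the induction hypothesis applies.

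\medskip
\noindent\emph{Step 4. We have $|A|\leq\nu$.}

Let $x\in A$. For $u\in U_x$, the element $u\to x=\neg u\ve x$ is the complement of $x\ve u$ in $\up x$, so $\up(u\to x)\cong[x,x\ve u]$. By \eqref{e:product} and $(*)$, there are an infinite $\rho<\theta$ and a set $V\se U_x$ with $|V|<\tau$ such that $u\to x\in T_\rho$ for all $u\in U_x\sm V$. By \eqref{e:code},
\[
x=x_V\we y\qquad\text{for some }y\geq t_\rho .
\]
By the minimality of $\tau$, there are at most $\nu$ choices for $V$, and for each of them at most $\nu$ choices for $x_V$. There are at most $\theta\leq\nu$ choices for $\rho$, and for each of them at most $\nu$ choices for $y$, by Step 3. Hence $|A|\leq\nu$.
\end{proof}

\begin{theorem}\label{t:pierce}
Let $(A,K)$ be a strictly zero-dimensional pair. If $A$ is finite, then $|A|$ is a power of two. If $A$ is infinite, then $|A|^{\aleph_0}=|A|$.
\end{theorem}
\begin{proof}
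A finite zero-dimensional frame is Boolean. So let $\lambda=|A|$ be infinite, and suppose $\lambda^{\aleph_0}>\lambda$. There is an infinite discrete set, so $2^{\aleph_0}\leq\lambda$. Let $\mu\leq\lambda$ be least with $\mu^{\aleph_0}>\lambda$. Then $\rho^{\aleph_0}<\mu$ for all $\rho<\mu$. By Lemma \ref{l:arith}(2), $\mu$ is the supremum of infinite cardinals $\mu_0<\mu_1<\cdots$. Note that
\begin{equation}\label{e:gap}
\rho=\rho^{\aleph_0}\quad\text{implies}\quad \rho<\mu\ \text{ or }\ \rho>\lambda .
\end{equation}

Apply Lemma \ref{l:local} to $\sz$ and the $\mu_n$. Case (1) would give $|A|\geq\prod_n\mu_n=\mu^{\aleph_0}$, so case (2) holds. Replacing $A$ by $\da v$, we may assume that $\mu\leq|A|\leq\lambda$, and that for a fixed $n$ the top is a join of elements $u$ with $\sz(u)\leq\mu_n$.

The Booleanization of $A$ contains $K$, so $|K|<\mu$ by Theorem \ref{t:pierceBA} and \eqref{e:gap}. For discrete $U$ we have $2^{|U|}\leq\lambda$, and so $2^{|U|}<\mu$. These cardinals are bounded below $\mu$: by Lemma \ref{l:spread}, for any countably many discrete sets there is one at least as large as all of them. Choose $\nu_0<\mu$ greater than $\mu_n$, than $|K|$, and than all the $2^{|U|}$.

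By Lemma \ref{l:arith}(3), the set $E=\{\nu_0^{|U|}:U\text{ infinite and discrete}\}$ is finite. It contains $\nu_0^{\aleph_0}<\mu$. Let $\nu$ be its largest member below $\mu$. For an infinite discrete $U$ we have $\nu^{|U|}\in E$, so by \eqref{e:gap} this cardinal is at most $\nu$ or greater than $\lambda$. Thus Proposition \ref{p:bound} applies, and gives $|A|\leq\nu<\mu$, a contradiction.
\end{proof}

We can now determine the possible numbers of Raney extensions.

\begin{theorem}\label{t:main}
For a cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item Some frame has exactly $\kappa$ Raney extensions.
\item The frame of opens of some $T_1$ space has exactly $\kappa$ Raney extensions.
\item Some frame has exactly $\kappa$ sublocales.
\item Either $\kappa=2^n$ with $n<\omega$, or $\kappa$ is infinite and $\kappa^{\aleph_0}=\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
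By Theorem \ref{t:raney}, $\Ran(L)^{op}$ is an interval of $\Ss(\fse(L))^{op}$. So Theorem \ref{t:pierce} shows that each of (1) and (3) implies (4). Clearly (2) implies (1).

If (4) holds, there is a complete Boolean algebra $M$ of size $\kappa$. For infinite $\kappa$, take the completion of the free Boolean algebra on $\kappa$ generators; by the countable chain condition it has at most $\kappa^{\aleph_0}$ elements. Now (2) follows from Corollary \ref{c:boolean}, and (3) from $\Ss(M)\cong M$.
\end{proof}

\begin{remark}
Theorem \ref{t:main} settles the cardinality of $\Ran(L)$, but not its isomorphism type. Every $\Ran(L)$ is a principal upset in a coframe of the form $\Ss(\fse(M))$, and by Theorem \ref{t:realize} each of these coframes occurs. We have not determined whether all their principal upsets occur.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arrieta21} I. Arrieta and A. L. Suarez, \emph{The coframe of D-sublocales of a locale and the $T_D$ duality}, arXiv:2011.08897.

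\bibitem{ball14} R. N. Ball, J. Picado and A. Pultr, \emph{Notes on exact meets and joins}, Appl. Categ. Structures 22 (2014), 699--714.

\bibitem{ball16} R. N. Ball, J. Picado and A. Pultr, \emph{On an aspect of scatteredness in the point-free setting}, Port. Math. 73 (2016), 139--152.

\bibitem{beazer79} R. Beazer and D. S. Macnab, \emph{Modal extensions of Heyting algebras}, Colloq. Math. 41 (1979), 1--12.

\bibitem{brsw25} G. Bezhanishvili, R. Raviprakash, A. L. Suarez and J. Walters-Wayland, \emph{McKinsey--Tarski algebras and Raney extensions}, arXiv:2509.01233.

\bibitem{hajnal61} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961), 123--128.

\bibitem{jakl25} T. Jakl and A. L. Suarez, \emph{Canonical extensions via fitted sublocales}, Appl. Categ. Structures 33 (2025).

\bibitem{jech03} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{juhasz77} I. Juh\'asz, \emph{Two set-theoretic problems in topology}, in: Lecture Notes in Math. 609, Springer, 1977, 115--123.

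\bibitem{juhasz80} I. Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{manuell17} G. Manuell, \emph{Strictly zero-dimensional biframes and a characterisation of congruence frames}, arXiv:1710.10894.

\bibitem{moshier20} M. A. Moshier, A. Pultr and A. L. Suarez, \emph{Exact and strongly exact filters}, Appl. Categ. Structures 28 (2020), 907--920.

\bibitem{njastad65} O. Nj\aa stad, \emph{On some classes of nearly open sets}, Pacific J. Math. 15 (1965), 961--970.

\bibitem{picado12} J. Picado and A. Pultr, \emph{Frames and Locales: Topology without Points}, Birkh\"auser, 2012.

\bibitem{pierce58} R. S. Pierce, \emph{A note on complete Boolean algebras}, Proc. Amer. Math. Soc. 9 (1958), 892--896.

\bibitem{plewe00} T. Plewe, \emph{Higher order dissolutions and Boolean coreflections of locales}, J. Pure Appl. Algebra 154 (2000), 273--293.

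\bibitem{prezado26} R. Prezado and A. L. Suarez, \emph{A general framework for the faithful pointfree representation of $T_0$-spaces}, arXiv:2606.28691.

\bibitem{shelah86} S. Shelah, \emph{Remarks on the numbers of ideals of Boolean algebra and open sets of a topology}, in: Lecture Notes in Math. 1182, Springer, 1986, 151--187.

\bibitem{suarez24top} A. L. Suarez, \emph{Raney extensions of frames: topological aspects}, arXiv:2405.13437.

\bibitem{suarez25} A. L. Suarez, \emph{Raney extensions: a pointfree theory of $T_0$ spaces based on canonical extension}, J. Pure Appl. Algebra 229 (2025); arXiv:2405.02990.

\bibitem{suarez25zero} A. L. Suarez, \emph{Strictly zero-dimensional biframes and Raney extensions}, arXiv:2509.20821.

\end{thebibliography}

\end{document}
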